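\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\nE}{\bar{\mathcal{E}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\op}{o_{\PP}}
\newcommand{\Op}{O_{\PP}}
\newcommand{\plim}{\xrightarrow{\ \PP\ }}

\title{Optimal subgraph structures in scale-free configuration models:\\ a short proof}
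\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van der Hofstad, van Leeuwaarden and Stegehuis described the number of copies of a
fixed graph in the erased configuration model with degree exponent $\tau\in(2,3)$,
and the degrees in a typical copy, by a finite optimization problem. We give a short,
self-contained proof. A rounding argument shows that the objective falls off linearly
away from a unique optimizer, which reduces the contribution of atypical degrees to a
product of geometric series. The same proof covers induced subgraphs and gives the
sharp asymptotics for subgraphs on vertices of degree $\sqrt n$. It also shows that
the original statement needs two corrections: its constants must be random when hubs
take part, and its induced version holds if and only if the optimizer satisfies an
additional explicit condition.
\end{abstract}

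\section{Introduction}

In a random graph with power-law degrees of infinite variance, the copies of a small
graph $H$ are spread very unevenly over the vertices. Van der Hofstad, van Leeuwaarden
and Stegehuis~\cite{HLS} found that, in the erased configuration model, each vertex of
$H$ prefers one of four degree scales: $1$, $n^{(\tau-2)/(\tau-1)}$, $\sqrt n$ or
$n^{1/(\tau-1)}$. An optimization problem over partitions of the vertices of $H$
selects the scales. When its solution is unique, it also gives the order of magnitude of
the number of copies. The method has been carried over to hidden-variable
models~\cite{SHL} and to uniform random graphs~\cite{Ste}, and the results serve as
input to recent work on large deviations~\cite{MSZ}.

The hard step in~\cite{HLS} is to show that all other degrees contribute little. This
leads to singular multiple integrals. They are bounded by ordering the variables,
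integrating them out one at a time, and constructing a competing partition at each
stage \cite[Lemmas 7.1--7.3]{HLS}. Induced subgraphs need a second version of this
analysis \cite[Lemmas 8.3 and 8.4]{HLS}.

In this paper we replace that step by one observation: the objective at an arbitrary
vector of degree exponents is an \emph{average} of its values at vectors that use only
the four scales. Besides this observation, the proof needs an elementary lemma on random
matchings, one first moment and one second moment. It uses no result of~\cite{HLS}.

\paragraph{The erased configuration model.}
Let $D_1,\dots,D_n$ be independent copies of a positive integer random variable $D$ with
\begin{equation}\label{eq:tail}
\PP(D=d)=cd^{-\tau}(1+o(1))\quad\text{as }d\to\infty,\qquad c>0,\quad\tau\in(2,3).
\end{equation}
If their sum is odd, increase $D_n$ by one. Give each $v\in[n]=\{1,\dots,n\}$ exactly
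$D_v$ half-edges, and match the $L_n=\sum_vD_v$ half-edges uniformly at
random~\cite{Bol}. Two distinct vertices are adjacent in the \emph{erased configuration
model} if at least one matched pair joins them. The degree of $v$ always means $D_v$.
We write
\[
\mu=\EE[D],\qquad \ell=\mu n,\qquad a=\frac1{\tau-1}\in(\tfrac12,1).
\]
The four scales then have exponents $0<1-a<\frac12<a$.

\paragraph{Quenched and annealed.}
We write $\PP_n$ and $\EE_n$ for probability and expectation given the degrees. About
the degrees themselves we need only the following immediate consequences
of~\eqref{eq:tail}, which allow for the change to $D_n$.
\begin{enumerate}[label=(D\arabic*)]
\item $L_n/\ell\plim1$ and $\max_vD_v=\Op(\ell^a)$.
\item $\PP(D_{v_1}=d_1,\dots,D_{v_j}=d_j)\le C^j\prod_id_i^{-\tau}$ for distinct
$v_1,\dots,v_j$.
\item The number of vertices with degree in a given interval is within one of a binomial
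variable, so it is concentrated when its mean diverges. For fixed $0<s<s'$, the mean
for the interval $[sz,s'z]$ is
$(1+o(1))\,cnz^{1-\tau}\int_s^{s'}y^{-\tau}\dd y$ as $z\to\infty$.
\end{enumerate}

\paragraph{Subgraph counts.}
Fix a connected graph $H$ on $[k]$, $k\ge3$, with edge set $\cE$. We treat both kinds of
count at once by means of a set $\nE$ of \emph{forbidden pairs}. For subgraphs
$\nE=\varnothing$, and for induced subgraphs $\nE$ consists of all non-edges of $H$. A
\emph{copy} of $H$ is a tuple $\bv=(v_1,\dots,v_k)$ of distinct vertices in which
$v_i,v_j$ are adjacent for $ij\in\cE$ and non-adjacent for $ij\in\nE$. Let $N(H)$ be the
number of copies, and $N(H,M)$ the number in a set $M$ of tuples. Copies are thus
labeled, as in~\cite{HLS}.

\paragraph{Paper outline.}
Section~\ref{sec:main} states the results and Section~\ref{sec:overview} explains the
plan. Section~\ref{sec:first} bounds the contribution of atypical degrees.
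Sections~\ref{sec:second} and~\ref{sec:sqrt} prove the two theorems.
Section~\ref{sec:ind} shows that the extra condition for induced subgraphs is necessary.

\paragraph{Notation.}
We abbreviate ``with probability tending to one'' to w.h.p., and use $\op$ and $\Op$ in
their usual sense. By $X_n=\Theta_{\PP}(b_n)$ we mean that
$\lim_{K\to\infty}\liminf_n\PP(b_n/K\le X_n\le Kb_n)=1$. We write $X\asymp Y$ for
$Y/C\le X\le CY$. Constants never depend on $n$, which is always taken large enough.
Finally, $s_+=\max(s,0)$ and $(s)_r=s(s-1)\cdots(s-r+1)$, with $(s)_0=1$.

\section{Main results}\label{sec:main}

\subsection{An optimization problem}
Let $V_1$ be the set of leaves of $H$, and put $k_1=|V_1|$ and $k_{2+}=k-k_1$. For a
partition $\cP=(S_1,S_2,S_3)$ of $[k]\setminus V_1$, set
\begin{equation}\label{eq:B}
B(\cP)=|S_1|-|S_2|-\frac{2E_{S_1}+E_{S_1,S_3}+E_{S_1,V_1}-E_{S_2,V_1}}{\tau-1}.
\end{equation}
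Here $E_S$ counts the edges of $H$ inside $S$, and $E_{S,S'}$ those between $S$ and $S'$.
Call $\cP$ \emph{feasible} if no forbidden pair joins a vertex of $S_2$ to a vertex of
$S_2\cup S_3$. The problem of~\cite{HLS} is
\begin{equation}\label{eq:opt}
B(H)=\max\{B(\cP)\colon \cP\text{ feasible}\}.
\end{equation}
The choice $S_1=S_2=\varnothing$ shows that $B(H)\ge0$. For an optimizer
$(S_1^*,S_2^*,S_3^*)$, let $\alpha_i$ equal $0$, $1-a$, $a$, $\frac12$ for $i$ in
$V_1$, $S_1^*$, $S_2^*$, $S_3^*$ respectively, and put
\[
\theta=\frac{3-\tau}2\big(k_{2+}+B(H)\big)+\frac{k_1}2 .
\]

For $I\subseteq[k]$ and $x\in\mathbb R^k$, define
\begin{equation}\label{eq:FI}
F_I(x)=\sum_{i\in I}\big(1-(\tau-1)x_i\big)-\sum_{ij\in\cE\colon i,j\in I}(1-x_i-x_j)_+ .
\end{equation}
This is the exponent of the expected number of occurrences of $H[I]$, as a subgraph, on
vertices with degrees of order $n^{x_i}$. We call the optimizer \emph{realizable} if
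$F_I(\alpha)\ge0$ for all $I$, and \emph{strictly realizable} if $F_I(\alpha)>0$ for all
$I\not\subseteq S_2^*$. Note that $F_I(\alpha)=0$ for $I\subseteq S_2^*$.

\subsection{General subgraphs}
For $0<\varepsilon<1$, let $M_n^{(x)}(\varepsilon)$ be the set of tuples $\bv$ of
distinct vertices with $D_{v_i}\in[\varepsilon,1/\varepsilon]\ell^{x_i}$ for all $i$. Let
$Z_n(\varepsilon)$ be the number of \emph{hubs}, that is, of vertices with degree in
$[\varepsilon,1/\varepsilon]\ell^a$. There are
\[
Y_n(\varepsilon)=(Z_n(\varepsilon))_{|S_2^*|}
\]
ways to place $S_2^*$ on the hubs. In particular, $Y_n(\varepsilon)=1$ when
$S_2^*=\varnothing$.

\begin{theorem}[General (induced) subgraphs]\label{thm:main}
Suppose that~\eqref{eq:opt} has a unique optimizer. For subgraphs, the following hold.
\begin{enumerate}[label=\upshape(\roman*)]
\item $N(H)=\Theta_{\PP}(n^\theta)$, and for every sequence $\varepsilon_n\to0$,
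\begin{equation}\label{eq:ratio}
\frac{N(H,M_n^{(\alpha)}(\varepsilon_n))}{N(H)}\plim1 .
\end{equation}
\item For fixed $0<\varepsilon<1$ there are finite constants $f(\varepsilon)$ and
$\tilde f(\varepsilon)$ such that
\begin{equation}\label{eq:two}
\tilde f(\varepsilon)Y_n(\varepsilon)+\op(1)\le
\frac{N(H,M_n^{(\alpha)}(\varepsilon))}{n^\theta}
\le f(\varepsilon)Y_n(\varepsilon)+\op(1).
\end{equation}
They are positive unless $V_1\ne\varnothing$ and $\PP(D\le1/\varepsilon)=0$, in which
case $M_n^{(\alpha)}(\varepsilon)$ is empty.
\end{enumerate}
For induced subgraphs, $N(H)=\Op(n^\theta)$ always holds, {\upshape(i)} holds if and only
if the optimizer is realizable, and {\upshape(ii)} holds if it is strictly realizable.
\end{theorem}

This is \cite[Theorem 2.1]{HLS} with two changes: the factor $Y_n(\varepsilon)$, and the
realizability condition for induced subgraphs. Without either of them the statement is
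false; see Section~\ref{sec:disc}.

\subsection{Sharp asymptotics for \texorpdfstring{$\sqrt n$}{sqrt(n)} degrees}
The second main result of~\cite{HLS}, Theorem 2.2 there, needs no change. Put
\begin{equation}\label{eq:g}
g(y_1,\dots,y_k)=\prod_{ij\in\cE}(1-\me^{-y_iy_j})\prod_{ij\in\nE}\me^{-y_iy_j}.
\end{equation}

\begin{theorem}[(Induced) subgraphs with $\sqrt n$ degrees]\label{thm:sqrt}
Suppose that $H$ has no leaves, that~\eqref{eq:opt} has a unique optimizer, and that
$B(H)=0$. Then, for subgraphs as well as induced subgraphs,
\begin{equation}\label{eq:A}
\frac{N(H)}{n^{k(3-\tau)/2}}\plim A(H)=c^k\mu^{-k(\tau-1)/2}
\int_{(0,\infty)^k}(y_1\cdots y_k)^{-\tau}g(y)\dd y<\infty .
\end{equation}
\end{theorem}

\subsection{Small subgraphs and a counterexample}
The realizability condition does not affect the graphs on four and five vertices
studied in~\cite{HLS}, but it can fail for larger graphs:

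\begin{proposition}[Realizability for induced subgraphs]\label{prop:real}
Consider the induced version of~\eqref{eq:opt}.
\begin{enumerate}[label=\upshape(\roman*)]
\item A unique optimizer is strictly realizable if $S_2^*=\varnothing$ or $k\le5$.
\item Let $H$ be obtained by joining one vertex of $K_6$ by an edge to the center of a
disjoint star with $28$ leaves. For every $\tau\in(2,3)$, the optimizer is unique and
not realizable.
\end{enumerate}
\end{proposition}

\subsection{Discussion and outlook}\label{sec:disc}

\paragraph{The number of hubs.}
In~\cite{HLS}, the bounds~\eqref{eq:two} appear without $Y_n(\varepsilon)$. For
$S_2^*=\varnothing$ the two versions coincide. Otherwise, for instance for the star
$K_{1,3}$, the factor is needed. By~\eqref{eq:tail}, $Z_n(\varepsilon)$ has a Poisson
limit with positive mean. Hence $Y_n(\varepsilon)$ is tight, but it vanishes with
probability bounded away from zero, and likewise exceeds any given constant. So when the
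constants in~\eqref{eq:two} are positive, neither a positive deterministic lower bound
nor a deterministic upper bound is possible. This correction is one of formulation, as
such fluctuations are anticipated in \cite[Section 2.4]{HLS}.

\paragraph{Induced subgraphs.}
The second correction is substantial. A hub forces its non-neighbors to have low degree.
If they span a dense part of $H$, then w.h.p.\ that part does not occur at such degrees
at all. For the graph in Proposition~\ref{prop:real}(ii), the ratio in~\eqref{eq:ratio}
tends to $0$ when $\varepsilon_n=1/\log n$, and $N(H)=\op(n^\theta)$. We do not determine
the true order of $N(H)$ in such cases.

If the optimizer is realizable but not strictly so, we do not claim~\eqref{eq:two}.
In that case $S_2^*\ne\varnothing$, so a positive deterministic lower bound is again
impossible. Part (i) still gives the scaling:
$N(H,M_n^{(\alpha)}(\varepsilon))=\Op(n^\theta)$, and
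$\liminf_n\PP(N(H,M_n^{(\alpha)}(\varepsilon))\ge\varepsilon n^\theta)\to1$ as
$\varepsilon\to0$.

\paragraph{Origin of the ingredients.}
The objective $F_{[k]}$, its relation to~\eqref{eq:B}, and the division into typical and
atypical degrees come from~\cite{HLS}. Our rounding is a version of the threshold
rounding behind the Lov\'asz extension~\cite{Lov} and its bisubmodular
analogue~\cite{Qi}; see~\cite{Kol} for the connection with half-integrality. Factorial
moments for the configuration model go back to~\cite{Bol}, and the sequential bound on
non-adjacency is also used in \cite[Section 4.1]{HLS}. The second moment argument, and
the need to look at every $H[I]$, follow the classical treatment of small subgraphs of
$G(n,p)$ \cite[Chapter 3]{JLR}.

\section{Overview of the proofs}\label{sec:overview}
From now on the optimizer of~\eqref{eq:opt} is assumed to be unique.
Lemma~\ref{lem:edge} shows that boundedly many edges behave as if they were independent.
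The expected number of copies with degrees $d_i=\ell^{x_i}$ is therefore at most of order
$\ell^{F(x)}\prod_id_i^{-1}$, where
\begin{equation}\label{eq:F}
F(x)=F_{[k]}(x)-\kappa\sum_{ij\in\nE}(x_i+x_j-1)_+
\end{equation}
and the \emph{penalty} $\kappa$ is a large constant. Lemma~\ref{lem:decay} gives
$F(x)\le\theta-\delta\sum_i|x_i-\alpha_i|$. This bound separates the variables, and the
sum over all degrees becomes a product of $k$ geometric series.

For the lower bound we apply the second moment method given the degrees
(Lemma~\ref{lem:second}). At $x=\alpha$ it yields Theorem~\ref{thm:main}(ii) and the
constant in Theorem~\ref{thm:sqrt}. For Theorem~\ref{thm:main}(i) we move $x$ slightly
from $\alpha$ towards $(\frac12,\dots,\frac12)$, so that every degree range contains many
vertices.

\section{The contribution of atypical degrees}\label{sec:first}

\subsection{The probability of a pattern of edges}
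In this subsection the degrees are deterministic and $L=L_n$. For a pair $e=uv$ of
distinct vertices, put $\lambda_e=D_uD_v/L$. For disjoint sets $\cA,\cB$ of such pairs,
let $P(\cA,\cB)$ be the probability that all pairs in $\cA$ and no pairs in $\cB$ are
adjacent.

\begin{lemma}[Edge probabilities]\label{lem:edge}
Fix $m$, and let $|\cA|+|\cB|\le m$ and $L\ge4m$.
\begin{enumerate}[label=\upshape(\roman*)]
\item With $\lambda^*=\max_{e\in\cB}\lambda_e$ (zero if $\cB=\varnothing$),
\[
P(\cA,\cB)\le C_m\,\me^{-\lambda^*/8}\prod_{e\in\cA}\min(\lambda_e,1).
\]
\item Consider a sequence of instances with $L\to\infty$. Suppose that the vertices
involved have degrees $o(L)$, that $\lambda^*=O(1)$, and that every vertex lying in two
or more pairs of $\cA$ has degree tending to infinity. Then
\begin{equation}\label{eq:indep}
P(\cA,\cB)=(1+o(1))\prod_{e\in\cA}(1-\me^{-\lambda_e})\prod_{e\in\cB}\me^{-\lambda_e}.
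\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Any $j$ disjoint pairs of half-edges are all matched with probability
$\prod_{s=1}^j(L-2s+1)^{-1}$. This is at most $(2/L)^j$ when $j\le L/4$.

(i) Discard from $\cA$ the pairs with $\lambda_e>1$. There are at most
$\prod_{uv\in\cA}D_uD_v$ ways to choose distinct half-edges that realize the remaining
pairs. A union bound gives $2^m\prod_{e\in\cA}\lambda_e$, which suffices if
$\lambda^*<2m$.

Otherwise let $uv\in\cB$ attain $\lambda^*$, so that $D_u,D_v\ge\lambda^*\ge2m$. Given
that one choice of half-edges is matched, the rest of the matching is uniform, and $u$
and $v$ each keep at least half of their half-edges. Match those of $u$ one at a time.
This takes at least $D_u/4$ steps. Until $v$ is hit, each step hits $v$ with conditional
probability at least $D_v/(2L)$. So every term of the union bound gains a factor
$\me^{-\lambda^*/8}$.

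(ii) Passing to subsequences, we may assume that $(\cA,\cB)$ is fixed up to relabeling,
and that each $\lambda_e$ and each degree is bounded or tends to infinity. Let $\cA_0$
consist of the pairs in $\cA$ with bounded $\lambda_e$. The right side
of~\eqref{eq:indep} has order $\prod_{e\in\cA_0}\lambda_e$, while by (i),
\[
0\le P(\cA_0,\cB)-P(\cA,\cB)\le\sum_{e\in\cA\setminus\cA_0}P(\cA_0,\{e\})
=o\Big(\prod_{e\in\cA_0}\lambda_e\Big).
\]
We may therefore assume that all $\lambda_e$ are bounded.

Let $X_e$ be the multiplicity of $e$ before erasure. Expand
$\mathbf 1_{\{X_e=0\}}=\sum_{r\ge0}(-1)^r\binom{X_e}r$ and
$\mathbf 1_{\{X_e\ge1\}}=-\sum_{r\ge1}(-1)^r\binom{X_e}r$, and take expectations by
counting choices of half-edges. This gives
\[
P(\cA,\cB)=(-1)^{|\cA|}\sum_rq_r\prod_e\frac{(-\lambda_e)^{r_e}}{r_e!},\qquad
q_r=\prod_u\frac{(D_u)_{r(u)}}{D_u^{r(u)}}\prod_{s=1}^{|r|}\frac L{L-2s+1}.
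\]
Here $r_e\ge1$ on $\cA$, $r_e\ge0$ on $\cB$, $r(u)=\sum_{e\ni u}r_e$ and
$|r|=\sum_er_e$. We have $q_r=0$ unless $2|r|$ is at most the total degree of the
vertices involved, which is $o(L)$. Hence $0\le q_r\le2^{|r|}$.

Replacing each $q_r$ by $1$ gives exactly the product in~\eqref{eq:indep}. The error,
divided by $\prod_{e\in\cA}\lambda_e$, is at most
\[
\sum_r|q_r-1|\prod_{e\in\cA}\frac{\lambda_e^{r_e-1}}{r_e!}
\prod_{e\in\cB}\frac{\lambda_e^{r_e}}{r_e!}.
\]
By dominated convergence it suffices that each term tends to zero. Now $q_r\to1$ unless
some $u$ of bounded degree has $r(u)\ge2$. Such a $u$ lies in at most one pair of $\cA$,
so the term contains a factor $\lambda_{uv}=D_uD_v/L=o(1)$.
\end{proof}

\subsection{Rounding the degree exponents}
The next lemma is the key step.

\begin{lemma}[Linear decay away from the optimizer]\label{lem:decay}
There are $\kappa,\delta>0$ such that $F(\alpha)=F_{[k]}(\alpha)=\theta$ and
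\begin{equation}\label{eq:decay}
F(x)\le\theta-\delta\|x-\alpha\|_1\qquad\text{for all }x\in[0,a]^k.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the grid.} Let $\Gamma=\{0,1-a,\frac12,a\}$. Choose $\kappa$ so large that
no maximizer of $F$ on the finite set $\Gamma^k$ pays a penalty, and let $y$ be such a
maximizer. Lowering $y_i$ to $0$ at a leaf increases $F$ by at least $(\tau-2)y_i$.
Raising $y_i$ from $0$ to $1-a$ at a non-leaf keeps $y_i+y_j\le1$ for all $j$, so it
increases $F$ by at least $(3-\tau)(1-a)$. Thus $y_i=0$ exactly on $V_1$.

The unpenalized grid points with this property correspond to the feasible partitions
$\cP$, with values $1-a$, $a$, $\frac12$ on $S_1$, $S_2$, $S_3$. We evaluate $F$ at such
a point. Vertices in $S_1$, $S_2$, $S_3$ contribute $3-\tau$, $0$, $(3-\tau)/2$. A leaf
attached to $j$ contributes $y_j$, together with its edge. With
$b=a-\frac12=\frac{3-\tau}{2(\tau-1)}$, an edge inside $S_1$ contributes $-2b$, an edge
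between $S_1$ and $S_3$ contributes $-b$, and the other edges contribute nothing. The
total is
\[
\frac{3-\tau}2\big(k_{2+}+B(\cP)\big)+\frac{k_1}2 .
\]
So $\alpha$ is the unique maximizer of $F$ on $\Gamma^k$, with value $\theta$. As
$\Gamma^k$ is finite, \eqref{eq:decay} holds on $\Gamma^k$ for some $\delta>0$.

\emph{Step 2: rounding.} Let $\xi$ be uniform on $(0,1)$. If $s\in[0,\frac12]$ lies
between consecutive points $\gamma<\gamma'$ of $\{0,1-a,\frac12\}$, put $R(s)=\gamma'$
when $\xi<(s-\gamma)/(\gamma'-\gamma)$, and $R(s)=\gamma$ otherwise. Extend $R$ to
$[0,1]$ by $R(1-s)=1-R(s)$. Then $R$ is nondecreasing, maps $[0,a]$ into $\Gamma$, and
satisfies $\EE[R(s)]=s$.

Put $y=(R(x_1),\dots,R(x_k))$, using the same $\xi$ in all coordinates. If
$x_i+x_j\le1$, then $y_i\le R(1-x_j)=1-y_j$. In the same way, $x_i+x_j\ge1$ implies
$y_i+y_j\ge1$. So for each term of $F$, the point $x$ and all values of $y$ lie in one
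half-space on which that term is affine. Since $\EE[y]=x$, Step 1 and Jensen's
inequality give
\[
F(x)=\EE[F(y)]\le\theta-\delta\,\EE\|y-\alpha\|_1\le\theta-\delta\|x-\alpha\|_1.\qedhere
\]
\end{proof}

\subsection{Summing over the degrees}
For $K\ge1$, let $\cG_K=\{\ell/2\le L_n\le2\ell,\ \max_vD_v\le K\ell^a\}$. By (D1),
$\liminf_n\PP(\cG_K)\to1$ as $K\to\infty$.

\begin{lemma}[Contribution of atypical degrees]\label{lem:first}
For every $K$ there is a constant $C_K$ such that, for all $0<\varepsilon<1$,
\[
\EE\big[N(H)\mathbf 1_{\cG_K}\big]\le C_Kn^\theta,\qquad
\EE\big[\big(N(H)-N(H,M_n^{(\alpha)}(\varepsilon))\big)\mathbf 1_{\cG_K}\big]
\le C_K\varepsilon^\delta n^\theta .
\]
\end{lemma}

\begin{proof}
Fix degrees $d_i=\ell^{x_i}\le K\ell^a$. By (D2), the expected number of tuples with
these degrees is at most $C\prod_id_i^{-1}\ell^{1-(\tau-1)x_i}$. Apply
Lemma~\ref{lem:edge}(i), using
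$\me^{-\lambda^*/8}\le C\max(\lambda^*,1)^{-\kappa|\nE|}$. On $\cG_K$, each such tuple is
then a copy with $\PP_n$-probability at most
\[
C\prod_{ij\in\cE}\ell^{-(1-x_i-x_j)_+}\prod_{ij\in\nE}\ell^{-\kappa(x_i+x_j-1)_+}.
\]
Both sides of~\eqref{eq:decay} are Lipschitz in $x$, and
$0\le x_i\le a+\log K/\log\ell$. So~\eqref{eq:decay} holds at $x$ up to an error
$O(\log K/\log\ell)$. With $z_i=\ell^{\alpha_i}$, these degrees thus contribute at most
\[
C\ell^{F(x)}\prod_{i=1}^k\frac1{d_i}\le
C_Kn^\theta\prod_{i=1}^k\frac1{d_i}\min\Big(\frac{d_i}{z_i},\frac{z_i}{d_i}\Big)^\delta .
\]
For $j\in\mathbb Z$, the sum of the $i$th factor over the integers
$d_i\in[2^jz_i,2^{j+1}z_i)$ is $O(2^{-\delta|j|})$. Its full sum is therefore $O(1)$, and
its sum over $d_i\notin[\varepsilon,1/\varepsilon]z_i$ is $O(\varepsilon^\delta)$. Both
claims follow.
\end{proof}

By Markov's inequality, for every $\varepsilon_n\to0$,
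\begin{equation}\label{eq:upper}
N(H)=\Op(n^\theta),\qquad N(H)-N(H,M_n^{(\alpha)}(\varepsilon_n))=\op(n^\theta).
\end{equation}

\section{Major contribution: proof of Theorem~\ref{thm:main}}\label{sec:second}

\subsection{Conditional second moment}
Fix $0<\varepsilon<1$. Let $x\in[0,a]^k$, which may depend on $n$, satisfy
\begin{equation}\label{eq:x}
x_i\ge1-a\quad(i\notin V_1),\qquad x_i+x_j\le1\quad(ij\in\nE).
\end{equation}
Write $M=M_n^{(x)}(\varepsilon)$, $m_i=\ell^{1-(\tau-1)x_i}\ge1$,
$\Phi_I=\ell^{F_I(x)}$ and $\Phi=\Phi_{[k]}$. Let $U_i$ be the set of vertices with degree
in $[\varepsilon,1/\varepsilon]\ell^{x_i}$. With $g$ as in~\eqref{eq:g}, put
\[
w(\bv)=g\big(D_{v_1}/\sqrt{L_n},\dots,D_{v_k}/\sqrt{L_n}\big),\qquad
W=\sum_{\bv\in M}w(\bv).
\]
Suppose that $\ell/2\le L_n\le2\ell$. For $\bv\in M$, the factor of an edge $ij$ in
$w(\bv)$ has order $\ell^{-(1-x_i-x_j)_+}$. The factor of a forbidden pair has order $1$
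by~\eqref{eq:x}. Hence w.h.p.
\begin{equation}\label{eq:W}
W\asymp\frac{|M|}{m_1\cdots m_k}\,\Phi .
\end{equation}

\begin{lemma}[Concentration given the degrees]\label{lem:second}
Let $T\subseteq[k]$ be a fixed set with $x_i=a$ for all $i\in T$. If $\Phi_I\to\infty$ for
every $I\not\subseteq T$, then $N(H,M)=W+\op(\Phi)$.
\end{lemma}

\begin{proof}
By (D2), $\EE|U_i|=O(m_i)$. It thus suffices to fix $K$ and to consider degree sequences
with $\ell/2\le L_n\le2\ell$ and $|U_i|\le Km_i$ for all $i$. Then $W=O(\Phi)$.
Lemma~\ref{lem:edge}(ii) holds along arbitrary sequences, so its error term is uniform
over the degree sequences and tuples below. It applies to each $\bv\in M$
by~\eqref{eq:x}, and gives $\EE_n[N(H,M)]=(1+o(1))W$.

For the second moment, we sort the pairs $\bu,\bv\in M$ by their overlap
$I=\{i\colon v_i\in\{u_1,\dots,u_k\}\}$.

Suppose that $I\subseteq T$. Shared vertices have degree at least $\varepsilon\ell^a$, so
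any pair $e$ of them has $\lambda_e\to\infty$. By~\eqref{eq:x}, such a pair is forbidden
in neither tuple. If both tuples require it, its factor $1-\me^{-\lambda_e}=1+o(1)$ may
as well be counted twice. A vertex in two required pairs is shared or represents a
non-leaf, so its degree diverges. By Lemma~\ref{lem:edge}(ii), both tuples are copies
with probability $(1+o(1))w(\bu)w(\bv)$. These pairs contribute at most $(1+o(1))W^2$.

Suppose that $I\not\subseteq T$. There are $O(\prod_im_i\prod_{i\notin I}m_i)$ pairs with
overlap $I$. The edges $v_iv_j$ with $\{i,j\}\not\subseteq I$ are distinct from the edges
required by $\bu$. Applying Lemma~\ref{lem:edge}(i) to these two sets of edges together
bounds the contribution by $O(\Phi\cdot\Phi/\Phi_I)=o(\Phi^2)$.

Therefore $\EE_n[(N(H,M)-W)^2]=o(\Phi^2)$, which proves the lemma.
\end{proof}

\subsection{Completing the proof}
For subgraphs, the hypothesis of Lemma~\ref{lem:second} at $x=\alpha$ follows from
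optimality:

\begin{lemma}[Automatic realizability]\label{lem:auto}
If $\nE=\varnothing$ or $S_2^*=\varnothing$, then the optimizer is strictly realizable.
\end{lemma}

\begin{proof}
Let $\gamma=a$ if $\nE=\varnothing$, and $\gamma=\frac12$ otherwise, so that
$\gamma\ge\alpha_i$ for all $i$. Given $I\not\subseteq S_2^*$, obtain $y$ from $\alpha$ by
raising the coordinates in $I$ to $\gamma$. Then $y$ pays no penalty, and no term of $F$
outside $F_I$ has decreased. Hence
\[
F_I(\alpha)\ge F_I(y)+\big(\theta-F(y)\big)
=|I|\big(1-(\tau-1)\gamma\big)+\big(\theta-F(y)\big).
\]
Both terms are nonnegative, the second by Lemma~\ref{lem:decay}. If $\gamma=\frac12$, the
first is positive. If $\gamma=a$, then $y\ne\alpha$ and the second is positive.
\end{proof}

We can now treat subgraphs and induced subgraphs together, assuming strict realizability
in (ii) and realizability in (i). The ``only if'' statement is proved in
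Section~\ref{sec:ind}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Assume that $V_1=\varnothing$ or $\PP(D\le1/\varepsilon)>0$, since otherwise there is
nothing to prove. Take $x=\alpha$ and $T=S_2^*$, so that $\Phi=\ell^\theta$. For
$i\in S_2^*$ we have $m_i=1$, and $U_i$ is the set of hubs. For all other $i$, (D3) gives
$|U_i|\asymp m_i\to\infty$ w.h.p. Choosing the hubs first shows that
$|M|\asymp Y_n(\varepsilon)m_1\cdots m_k$ w.h.p. Now~\eqref{eq:two} follows
from~\eqref{eq:W} and Lemma~\ref{lem:second}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $\omega_n\to\infty$ with $\omega_n\le\ell$. Put $t=\log\omega_n/\log\ell$ and
$x_i=(1-t)\alpha_i+t/2$. Then $1-x_i-x_j=(1-t)(1-\alpha_i-\alpha_j)$, so~\eqref{eq:x}
holds and
\[
F_I(x)=(1-t)F_I(\alpha)+t|I|\frac{3-\tau}2 .
\]
By realizability, $\Phi_I\ge\omega_n^{(3-\tau)/2}\to\infty$ for every
$I\ne\varnothing$. In particular $m_i=\Phi_{\{i\}}\to\infty$. Also
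$\ell^{x_i}\ge\sqrt{\omega_n}\to\infty$, so (D3) gives $|M|\asymp m_1\cdots m_k$ w.h.p.
By~\eqref{eq:W} and Lemma~\ref{lem:second}, with $T=\varnothing$ and
$\varepsilon=\frac12$,
\begin{equation}\label{eq:lower}
N(H)\ge\Phi/C\ge n^\theta\omega_n^{-\theta}/C\qquad\text{w.h.p.}
\end{equation}
Since $\omega_n$ may diverge arbitrarily slowly, this and the first part
of~\eqref{eq:upper} give $N(H)=\Theta_{\PP}(n^\theta)$. The second part
of~\eqref{eq:upper} then gives~\eqref{eq:ratio}.
\end{proof}

\section{Proof of Theorem~\ref{thm:sqrt}}\label{sec:sqrt}
The partition with $S_3=[k]$ is feasible and has value $0$, so it is the optimizer. Thus
$\alpha=(\frac12,\dots,\frac12)$ and $\theta=k(3-\tau)/2$. Lemma~\ref{lem:second} applies
with $x=\alpha$ and $T=\varnothing$, because $F_I(\alpha)=|I|(3-\tau)/2$.

Place a mass $n^{-(3-\tau)/2}$ at each point $D_v/\sqrt\ell$. By (D3), the mass of each
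subinterval of $[\varepsilon,1/\varepsilon]$ converges in probability to its mass under
$c\mu^{-(\tau-1)/2}y^{-\tau}\dd y$. Up to $\op(1)$, the quantity $W/n^\theta$ is the
integral of $g$ over $[\varepsilon,1/\varepsilon]^k$ against the $k$-fold product of this
random measure. Indeed, $L_n/\ell\plim1$, and tuples with a repeated vertex carry mass
$\Op(n^{-(3-\tau)/2})$. Approximating the continuous function $g$ uniformly by step
functions, we obtain
\[
n^{-\theta}N(H,M_n^{(\alpha)}(\varepsilon))\plim A_\varepsilon(H),
\]
where $A_\varepsilon(H)$ is the expression in~\eqref{eq:A} with the integral restricted to
$[\varepsilon,1/\varepsilon]^k$.

The left side is at most $n^{-\theta}N(H)$, which is tight by~\eqref{eq:upper}. So the
constants $A_\varepsilon(H)$ are bounded, and their monotone limit $A(H)$ is finite.
Finally, for $\eta>0$, Lemma~\ref{lem:first} gives
\[
\PP\big(N(H)-N(H,M_n^{(\alpha)}(\varepsilon))>\eta n^\theta\big)
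\le\PP(\cG_K^c)+C_K\varepsilon^\delta/\eta .
\]
Letting $n\to\infty$, then $\varepsilon\to0$ and then $K\to\infty$
proves~\eqref{eq:A}.\qed

\section{Induced subgraphs: the role of realizability}\label{sec:ind}
It remains to show that realizability is necessary, and that it can fail.

\begin{proof}[Proof of the ``only if'' statement in Theorem~\ref{thm:main}]
Suppose that $F_I(\alpha)<0$, and take $\varepsilon_n=1/\log n$. Consider the tuples
$(v_i)_{i\in I}$ of distinct vertices with
$D_{v_i}\in[\varepsilon_n,1/\varepsilon_n]\ell^{\alpha_i}$ that carry all edges of $H[I]$.
By (D2) and Lemma~\ref{lem:edge}(i), their expected number on the event
$\{L_n\ge\ell/2\}$ is at most $(\log n)^C\ell^{F_I(\alpha)}\to0$. Hence
$N(H,M_n^{(\alpha)}(\varepsilon_n))=0$ w.h.p., and $N(H)=\op(n^\theta)$
by~\eqref{eq:upper}.

On the other hand, the proof of~\eqref{eq:lower} does not use realizability when
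$\omega_n=\ell$, since then $t=1$. So $N(H)>0$ w.h.p., and the ratio
in~\eqref{eq:ratio} equals $0$ w.h.p.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:real}]
(i) By Lemma~\ref{lem:auto} we may assume that $k\le5$ and $S_2^*\ne\varnothing$. Suppose
that $F_I(\alpha)\le0$ for some $I\not\subseteq S_2^*$. Removing a vertex of $V_1$ from $I$
strictly lowers $F_I(\alpha)$. Once these are gone, removing a vertex of $S_2^*$ does not
change it. As $F_\varnothing=0$, we may thus assume that
$\varnothing\ne I\subseteq S_1^*\cup S_3^*$.

Let $\sigma$ be the sum of the degrees in $H[I]$ of the vertices in $I\cap S_1^*$. Then
$F_I(\alpha)\le0$ reads $a\sigma\ge|I|+|I\cap S_1^*|$. This is impossible for $|I|\le3$,
where $\sigma\le2|I\cap S_1^*|$. So $|I|=4$, and the only other vertex of $H$ lies in
$S_2^*$. But then $B(H)=|S_1^*|-1-a\sigma<0$, a contradiction.

(ii) Let $h$ be the center of the star, $h'$ its neighbor in $K_6$, and $Q$ the set of the
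other five vertices of $K_6$. If $h\notin S_2$, then $B(\cP)\le|S_1|\le7$. If $h\in S_2$,
feasibility forces $Q\subseteq S_1$, and
\[
B(\cP)=4+8a+
\begin{cases}
1-10a&\text{if }h'\in S_1,\\
-1&\text{if }h'\in S_2,\\
-5a&\text{if }h'\in S_3.
\end{cases}
\]
All three partitions are feasible. Since $a>\frac12$, the unique optimizer has $S_1^*=Q$
and $S_2^*=\{h,h'\}$, with value $3+8a>7$. It is not realizable, because
\[
F_Q(\alpha)=5(3-\tau)-10\,\frac{3-\tau}{\tau-1}=-\frac{5(3-\tau)^2}{\tau-1}<0.\qedhere
\]
\end{proof}

\end{document}
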